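\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bin}{\mathcal{B}^{\text{in}}}
\newcommand{\Bout}{\mathcal{B}^{\text{out}}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title{Global rigidity of two-dimensional bubbles via monodromy}
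\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A two-dimensional bubble is a stationary hollow vortex with surface tension. Niebel proved that a bubble bounded by a Jordan curve is circular if its Weber number is at most $3$, and this constant is optimal. We give a shorter proof, which uses neither conformal maps nor Fourier estimates. The jump condition implies that an exponential of arclength solves a holomorphic linear differential equation along the free boundary. Comparing the monodromy of this equation on the boundary with its monodromy at infinity produces an integer. For a non-circular bubble this integer is positive, and the theorem follows.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns steady solutions of the planar \emph{free boundary Euler equations} with \emph{surface tension},
\begin{equation*}
\begin{aligned}
\rho\,(U\cdot\nabla)U+\nabla P&=0, &\qquad \nabla\cdot U&=0 &&\quad\mbox{in }\Bout,\\
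-P&=\sigma\kappa, &\qquad U\cdot n&=0 &&\quad\mbox{on }\cS.
\end{aligned}
\end{equation*}
A fluid with density $\rho>0$, velocity $U$ and pressure $P$ fills the exterior $\Bout$ of a Jordan curve $\cS$, which carries a surface tension $\sigma>0$. The interior $\Bin$ is a bubble at constant pressure. We write $n$ for the unit normal pointing into $\Bout$ and $\kappa$ for the signed curvature, which equals $1$ on the unit circle.

\subsection*{Stationary bubbles}
Suppose that the flow is irrotational, decays at infinity and has circulation $2\pi\alpha\neq0$. It then has a harmonic stream function, and Bernoulli's law makes $\sigma\kappa-\frac{\rho}{2}\abs{U}^2$ constant along $\cS$. If the bubble has area $\pi R^2$, the only parameter left after rescaling is the \emph{Weber number} $\We=\rho\alpha^2/(\sigma R)$.

\subsection*{The overdetermined free boundary problem}
We work with the formulation in \cite{Niebel}. A solution consists of numbers $\We\ge0$ and $\lambda\in\R$, a $\C^{1,1}$ Jordan curve $\cS$ with $\abs{\Bin}=\pi$, and a real function $\psi$, continuous on $\overline{\Bout}$, such that
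\begin{equation}\label{eq:ofbvp}
\begin{aligned}
-\Delta\psi&=0 &&\quad\mbox{in }\Bout,\\
\psi&=0 &&\quad\mbox{on }\cS,\\
\psi(x)&=\log\abs{x}+O(1) &&\quad\mbox{as }\abs{x}\to\infty,\\
-\frac12\We\,(\partial_n\psi)^2+\kappa&=\lambda &&\quad\mbox{on }\cS.
\end{aligned}
\end{equation}
We refer to the last line as the \emph{jump condition}.

Unit circles solve \eqref{eq:ofbvp} for every $\We$. Crowdy \cite{Crowdy1999} and Wegmann and Crowdy \cite{WC} found explicit $m$-fold symmetric solutions, $m\ge2$, which branch off the circle at $\We=m+1$. Niebel showed that only circles occur up to and including the first of these values. Our purpose is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{Niebel}}]\label{thm:main}
Every solution $(\cS,\psi,\We,\lambda)$ of \eqref{eq:ofbvp} for which $\cS$ is not a circle satisfies $\We>3$.
\end{theorem}

The idea is as follows. Let $f=\partial_1\psi-\ii\,\partial_2\psi$, which is holomorphic in $\Bout$, and consider the linear equation
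\begin{equation}\label{eq:ode-intro}
u''+\tfrac12\lambda\We\,f(z)^2\,u=0.
\end{equation}
By the jump condition, $u=\ee^{\ii\lambda s}$ solves this equation along $\cS$, where $s$ is arclength. The monodromy along $\cS$ is therefore determined by $\lambda$ and the perimeter. At infinity, $f(z)\sim1/z$ and \eqref{eq:ode-intro} turns into an Euler equation, whose monodromy is explicit as well. The two answers must agree, and the threshold $3$ comes from the fact that a positive integer is at least $1$.

Section \ref{sec:identities} determines $\lambda$ and its sign, and Section \ref{sec:rigidity} carries out the comparison. These two sections contain the whole proof. Section \ref{sec:cw} records a by-product, namely a lower bound for $\We$ in terms of the perimeter which is an equality along the two-fold branch.

\subsection*{Literature}
The proof in \cite{Niebel} starts from integral identities of Pohozaev and Minkowski type, in the tradition of Weinberger \cite{Weinberger}. On their own these give $\We>2$. To reach $\We>3$, it uses the smoothness of the free boundary and the Kellogg--Warschawski theorem to transfer the problem to the unit circle by the Riemann map. It then derives an energy identity for the half-Laplacian and combines Gr\"onwall's area formula with a quartic estimate for the Taylor coefficients of a square root of the derivative of the map. We keep the first step: the two lemmas of Section \ref{sec:identities} are essentially those of \cite[Section 2]{Niebel}, and we reprove them in a few lines. The monodromy computation replaces all the other steps. The variational problem that is also treated in \cite{Niebel} is not discussed here.

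The passage from a capillary boundary condition to a differential equation in the complex domain is known. Abanov, B\'en\'eteau, Khavinson and Teodorescu \cite[Section 3]{ABKT} study bounded domains that are extremal for analytic content. They use a Riccati equation for the unit tangent, going back to Khavinson \cite{Khavinson}, and linearise it to an equation of the type \eqref{eq:ode-intro} which is solved on the boundary by an exponential of arclength. Lemma \ref{lem:boundary} is the same observation for \eqref{eq:ofbvp}. For closely related formulations of problems about droplets and bubbles, see \cite{KSV,Crowdy2000,KTC}. What we add is the comparison with the monodromy at infinity and its use for rigidity, which we have not found in the literature.

\section{Pohozaev and geometric identities: the sign of \texorpdfstring{$\lambda$}{lambda}}
\label{sec:identities}

We identify $\R^2$ with $\CC$ and fix a solution of \eqref{eq:ofbvp}. Let $L$ be the length of $\cS$ and put
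\[
\ell:=\frac{L}{2\pi},\qquad a:=\frac{\We}{2},\qquad q:=\partial_n\psi .
\]
The jump condition then reads
\begin{equation}\label{eq:jump}
\kappa=\lambda+aq^2 .
\end{equation}
If $\gamma\colon[0,L]\to\cS$ is an anticlockwise parametrisation by arclength, then
\begin{equation}\label{eq:frenet}
\gamma'=\ii n,\qquad n'=\ii\kappa n .
\end{equation}

A harmonic function that vanishes on a $\C^{1,1}$ boundary is $\C^1$ up to that boundary; see \cite[Theorem 8.34]{GT}. Thus $q$ is continuous, and $n$ is $\C^1$ by \eqref{eq:jump} and \eqref{eq:frenet}. For small $\varepsilon>0$, the parallel curves $\gamma_\varepsilon:=\gamma+\varepsilon n$ are therefore $\C^1$ Jordan curves in $\Bout$ surrounding $\cS$, and $\gamma_\varepsilon\to\gamma$ in $\C^1$ as $\varepsilon\to0$. We need no further regularity.

The function $f:=\partial_1\psi-\ii\,\partial_2\psi$ is holomorphic in $\Bout$ and continuous on $\overline{\Bout}$. Since $\psi$ vanishes on $\cS$, and since $\psi-\log\abs{z}$ is bounded and harmonic near infinity, we have
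\begin{equation}\label{eq:f}
f=q\bar n\quad\text{on }\cS,
\qquad
f(z)=\frac1z+O\bigl(\abs{z}^{-2}\bigr)\quad\text{as }z\to\infty .
\end{equation}
By Cauchy's theorem, the integrals of $f\dd z$ and $zf^2\dd z$ over $\gamma_\varepsilon$, and hence over $\gamma$, both equal $2\pi\ii$. Along $\gamma$ we have $\dd z=\ii n\dd s$. Writing $h:=\gamma\cdot n=\operatorname{Re}(\gamma\bar n)$, we obtain the flux and Pohozaev identities
\begin{equation}\label{eq:residues}
\int_{\cS}q\dd s=2\pi,\qquad\int_{\cS}q^2h\dd s=2\pi .
\end{equation}

\begin{lemma}\label{lem:lambda}
We have $\ell=\lambda+a$.
\end{lemma}

\begin{proof}
The divergence theorem gives $\int_{\cS}h\dd s=2\abs{\Bin}=2\pi$. Integrating $(\gamma\cdot\gamma')'=1-\kappa h$ gives $\int_{\cS}\kappa h\dd s=2\pi\ell$. Now multiply \eqref{eq:jump} by $h$, integrate, and use \eqref{eq:residues}.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\cS$ is not a circle, then $\ell>1$ and $\lambda<0$.
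\end{lemma}

\begin{proof}
The curvature is not constant, so by \eqref{eq:jump} we have $a>0$ and $q$ is not constant. The Cauchy--Schwarz inequality and \eqref{eq:residues} then give $\int_{\cS}q^2\dd s>2\pi/\ell$. Since $\int_{\cS}\kappa\dd s=2\pi$, integrating \eqref{eq:jump} yields
\[
1>\lambda\ell+\frac a\ell .
\]
With $a=\ell-\lambda$, this becomes $\lambda(\ell^2-1)<0$. The isoperimetric inequality says that $\ell\ge1$, and both claims follow.
\end{proof}

\section{Monodromy and global rigidity for \texorpdfstring{$\We\le3$}{We <= 3}}
\label{sec:rigidity}

Set $g:=-\lambda af^2$, so that \eqref{eq:ode-intro} is the equation $u''=gu$. Along a closed $\C^1$ curve $\Gamma\colon[0,T]\to\overline{\Bout}$, we write it as the system
\begin{equation}\label{eq:system}
V_1'=\Gamma'\,V_2,\qquad V_2'=\Gamma'\,g(\Gamma)\,V_1
\end{equation}
for $V=(V_1,V_2)\colon[0,T]\to\CC^2$. The \emph{monodromy matrix} $M_\Gamma$ is defined by requiring $V(T)=M_\Gamma V(0)$ for all solutions $V$. We use two textbook facts.
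\begin{enumerate}
\item[(i)] The fundamental matrix of a linear system on a compact interval depends continuously on the coefficients, with respect to uniform convergence.
\item[(ii)] If $\Gamma$ lies in $\Bout$, where $g$ is holomorphic, then $M_\Gamma$ describes the analytic continuation of $(u,u')$ along $\Gamma$. By the monodromy theorem, closed curves that are freely homotopic in $\Bout$ have conjugate monodromy matrices; see \cite[\S11]{Forster}.
\end{enumerate}

We now compute eigenvalues of $M_\gamma$ in two ways. The first uses the jump condition.

\begin{lemma}\label{lem:boundary}
The number $\ee^{2\pi\ii\lambda\ell}$ is an eigenvalue of $M_\gamma$.
\end{lemma}

\begin{proof}
Let $V(s):=\ee^{\ii\lambda s}\bigl(1,\lambda\bar n(s)\bigr)$. By \eqref{eq:jump}, \eqref{eq:frenet} and \eqref{eq:f},
\begin{align*}
V_1'&=\ii\lambda\ee^{\ii\lambda s}=\ii n\,V_2=\gamma'\,V_2,\\
V_2'&=\ii\lambda(\lambda-\kappa)\bar n\,\ee^{\ii\lambda s}
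=\ii n\,(-\lambda aq^2\bar n^2)\,V_1=\gamma'\,g(\gamma)\,V_1 .
\end{align*}
So $V$ solves \eqref{eq:system} along $\gamma$. Moreover, $V(0)\ne0$ and $V(L)=\ee^{\ii\lambda L}V(0)$.
\end{proof}

The second uses the behaviour of $f$ at infinity.

\begin{lemma}\label{lem:infinity}
The eigenvalues of $M_\gamma$ are the numbers $\ee^{2\pi\ii\nu}$ with $\nu(\nu-1)=-\lambda a$.
\end{lemma}

\begin{proof}
The domain $\Bout$ is a topological annulus, so the curves $\gamma_\varepsilon$ and all large anticlockwise circles about the origin are freely homotopic in it. By (ii), their monodromy matrices have a common characteristic polynomial $\chi$. Letting $\varepsilon\to0$ and using (i), we see that $\chi$ is the characteristic polynomial of $M_\gamma$.

On the circle $z=r\ee^{\ii t}$, $0\le t\le2\pi$, put $W:=(V_1,zV_2)$. This substitution is $2\pi$-periodic, so it only conjugates the monodromy matrix. It turns \eqref{eq:system} into
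\[
\frac{\mathrm{d}W}{\mathrm{d}t}=\ii\begin{pmatrix}0&1\\ z^2g(z)&1\end{pmatrix}W .
\]
By \eqref{eq:f}, we have $z^2g(z)\to-\lambda a$ uniformly in $t$ as $r\to\infty$. Using (i) again, we find that $\chi$ is the characteristic polynomial of
\[
\exp(2\pi\ii B),\qquad B:=\begin{pmatrix}0&1\\-\lambda a&1\end{pmatrix}.
\]
The eigenvalues of $B$ are the roots of $\nu(\nu-1)=-\lambda a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\cS$ is not a circle and set $\mu:=-\lambda$. Lemmas \ref{lem:lambda} and \ref{lem:sign} give $\mu>0$, $\ell>1$ and $a=\ell+\mu$. Define $\beta>0$ by $\beta(\beta+1)=\mu a$. The roots of $\nu(\nu-1)=\mu a$ are $-\beta$ and $1+\beta$, so Lemmas \ref{lem:boundary} and \ref{lem:infinity} imply that
\begin{equation}\label{eq:integer}
\mu\ell-\beta\in\Z\qquad\text{or}\qquad\mu\ell+\beta\in\Z .
\end{equation}
On the other hand,
\[
\beta+\beta^2=\mu\ell+\mu^2<\mu\ell+(\mu\ell)^2,
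\]
and hence $0<\beta<\mu\ell$. Both numbers in \eqref{eq:integer} thus lie in the interval $(0,2\mu\ell)$. One of them is an integer, so $2\mu\ell>1$. We conclude that
\[
\We=2\ell+2\mu>2\ell+\frac1\ell=3+\frac{(\ell-1)(2\ell-1)}{\ell}>3 .\qedhere
\]
\end{proof}

\section{The two-fold Crowdy--Wegmann branch}
\label{sec:cw}

This section is not needed for Theorem \ref{thm:main}. It shows that \eqref{eq:integer} also sharpens the estimate $\We\ge2\ell+1/\ell$ obtained in \cite[Section 3]{Niebel}.

We first recall the two-fold solutions of \cite{Crowdy1999,WC}, using the normalisation of \cite[Section 4]{Niebel}. Let $b>0$ and $t:=b^2$, and set
\[
\Phi(\zeta):=\zeta+\frac{8b\zeta}{\zeta^2+b},
\qquad
R^2:=\frac{1-66t-63t^2}{(1-t)^2}.
\]
As long as $\Phi$ is injective on $\abs{\zeta}\ge1$, which is the case for small $b$, the image of the unit circle under $\Phi/R$ is a non-circular solution of \eqref{eq:ofbvp} with
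\begin{equation}\label{eq:cw-weber}
\We=\frac{3(1-9t)}{(1+3t)R}.
\end{equation}
In particular, $\We\to3$ as $b\to0$, so the constant in Theorem \ref{thm:main} cannot be increased.

\begin{proposition}\label{prop:sharp}
A non-circular solution of \eqref{eq:ofbvp} with perimeter $2\pi\ell$ satisfies
\[
\We\ge2\ell+\frac{4}{2\ell+\sqrt{2\ell^2+2}} .
\]
Equality holds for every solution on the two-fold branch.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:main}. The integer in \eqref{eq:integer} is positive, so $\mu\ell+\beta\ge1$ in either case. For fixed $\ell$, the relation $\beta(\beta+1)=\mu(\ell+\mu)$ makes $\mu\ell+\beta$ a strictly increasing function of $\mu>0$. This function takes the value $1$ at
\[
\mu_*:=\frac{2}{2\ell+\sqrt{2\ell^2+2}},
\]
because $\mu_*\ell<1$ and $(1-\mu_*\ell)(2-\mu_*\ell)=\mu_*(\ell+\mu_*)$. Hence $\We=2\ell+2\mu\ge2\ell+2\mu_*$, with equality if and only if $\mu\ell+\beta=1$.

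On the two-fold branch, $\Phi'(\zeta)=\bigl(1+4\sum_{k\ge1}(-b)^k\zeta^{-2k}\bigr)^2$. Parseval's identity gives $\ell$, and \eqref{eq:cw-weber} then gives $\mu=a-\ell$ and $\beta$:
\[
\ell=\frac{1+15t}{(1-t)R},\qquad
\mu=\frac{(1-t)R}{2(1+3t)},\qquad
\beta=\frac{1-9t}{2(1+3t)} .
\]
Therefore
\[
\mu\ell+\beta=\frac{(1+15t)+(1-9t)}{2(1+3t)}=1 .\qedhere
\]
\end{proof}

\end{document}
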